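# The Diagonal of a Poincaré Complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chapter 1: We attach to a Poincaré complex $X$ a mod 2 class that vanishes if the diagonal $X\to X\times X$ has a Poincaré embedding, and we evaluate it on dihedral covers. This yields, in every odd dimension $d\ge 3$, a finite Poincaré complex whose diagonal has no Poincaré embedding.

Chapter 2: We identify our class with the mod 2 reduction of Klein's obstruction and prove that it is invariant under squaring in the fundamental group. It follows that the diagonal of every finite Poincaré complex of even dimension $d\geq 4$ has a Poincaré embedding. For finite fundamental groups and odd $d\ge5$, we give a necessary and sufficient condition in terms of the mod 2 cohomology of covering spaces.

## Prologue

Does a Poincaré complex have a space of pairs of distinct points? For a closed manifold $M$, the product $M\times M$ is the union of a tubular neighborhood of the diagonal and its complement. The homotopical version of such a decomposition is a Poincaré embedding; see [Kl1] or [AK, §6].

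Let $X$ be a connected finite Poincaré complex of dimension $d$. We say that $X$ *has a diagonal* if there is a homotopy pushout square of homotopy finite spaces
$$\begin{array}{ccc} A&\longrightarrow& W\\ \downarrow&&\downarrow\\ X&\xrightarrow{\ \Delta\ }&X\times X\end{array}$$
with the following properties. The map $A\to X$ is $(d-1)$-connected, and $(X,A)$ and $(W,A)$ are Poincaré pairs of dimension $2d$ whose fundamental classes glue to that of $X\times X$.

The diagonal problem asks whether every $X$ has a diagonal. Klein [Kl3] constructed a complete obstruction for $d\ge4$, and Klein and Naef [KN] computed it modulo 2-torsion. To our knowledge, no complex without a diagonal has been found before. There is a small one.

**Counterexample 0.1.** Swan [Sw] constructed a finite 3-dimensional Poincaré complex $V$ with fundamental group $\Sigma_3$ and universal cover $\tilde V\simeq S^3$. It has no diagonal. The proof is in §1.3, but the reason is quickly told. Let $g$ and $t$ have orders 3 and 2. A diagonal would make the graphs of $g$ and $g^{-1}$ disjoint in $\tilde V\times\tilde V$. The involution $(t,t)$ interchanges them, so the multiplicative norm of the class $\alpha+\beta$ dual to either graph would vanish. Here $\alpha$ and $\beta$ come from the two factors. Their own norms vanish for dimensional reasons, but the cross term $\alpha\beta$ is the top class.

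In even dimensions there is no such example.

**Theorem A.** *Let $d\ge3$. If $d$ is even, every finite Poincaré complex of dimension $d$ has a diagonal. If $d$ is odd, some finite Poincaré complex of dimension $d$ has no diagonal, and it can be chosen orientable if $d\equiv3 \bmod 4$.*

In odd dimensions we can say which complexes are at fault. Write $\pi=\pi_1X$, and call an element of a group *real* if it is conjugate to its inverse. Suppose that $\pi$ is finite and that $g\ne1$ is real and of odd order. Choose a Sylow 2-subgroup $T_0$ of the centralizer of $g$. Then $g$ acts on $\tilde X/T_0$, and we define the *half Lefschetz number*
$$\ell(g)=\sum_{i<d/2}\operatorname{trace}\big(g\mid H^i(\tilde X/T_0;\mathbb F_2)\big)\in\mathbb F_2 .$$

**Theorem B.** *Let $d\ge5$ be odd and $\pi$ be finite. Then $X$ has a diagonal if and only if $\ell(g)=0$ for every real element $g\neq1$ of odd order.*

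**Theorem C.** *Let $d\ge5$ be odd and $\pi$ be arbitrary. If $X$ has no diagonal, then some $g\ne1$ in $\pi$ is conjugate both to $g^{-1}$ and to $g^{2^k}$ for some $k\ge1$.*

We describe Klein's obstruction in the parametrized language of May and Sigurdsson [MS]. We work over the base $X\times X$, trade $r_*$ for $r_!$ by duality, and identify cohomology classes by looking at fibers. The decisive device is that of making a construction externally, over a product of base spaces, and internalizing it afterwards along a diagonal (compare [MS, §2.5]). We apply this to Steenrod's squaring construction. Internalizing in only one of two variables exposes a symmetry of the obstruction that forces most of it to vanish.

Our nonexistence results are proved from scratch. Our existence results use Klein's theorem, stated as Theorem 2.1.1. We leave two questions undecided: whether elements of infinite order can contribute to the obstruction in odd dimensions, and whether the obstruction is complete when $d=3$.

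*History.* The fiberwise approach to the problem is due to Klein, whose theorem settles the simply connected case. The computation in [KN] settles the cases in which the obstruction group is torsion free, such as orientable complexes of even dimension $d\ge4$.

Counterexample 0.1 is a homotopical form of Milnor's argument [Mi] that $\Sigma_3$ cannot act freely on a sphere. Half Lefschetz numbers are traces of the semicharacteristic classes of Lee [Le]; see also Stong [St]. Quadratic forms attached to double covers go back to Browder and Livesay [BL] and were used for Poincaré complexes by Hambleton and Milgram [HM]. Our squaring theorem is modeled on the Frobenius invariance of Hattori–Stallings ranks, as exploited by Bass [Ba].

Throughout, $X$ is a connected finite Poincaré complex of dimension $d\ge3$, with fundamental group $\pi$ and orientation character $w$. By [Wa], we may take $X$ to be a $d$-dimensional CW complex. Coefficients are $\mathbb F=\mathbb F_2$ unless others are indicated.

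# Chapter 1. The mod 2 self-intersection class

## Introduction

In §1.1 we describe a quadratic operation on cohomology with permutation coefficients. In §1.2 we apply it to the class dual to the diagonal and obtain an obstruction $m(X)$. In §1.3 we compute on dihedral covers and construct the counterexamples.

## 1.1. Norms with permutation coefficients

Let $V$ be a local system of $\mathbb F$-vector spaces on a space $Y$, and let $y\in H^n(Y;V)$. The square of a cocycle for $y$ represents Steenrod's external square
$$P(y)\in H^{2n}\big((Y\times Y)_{hC_2};V\boxtimes V\big).$$
The construction in [SE, Ch. VII] applies unchanged to local coefficients and to pairs of spaces. The operation $P$ is natural in $Y$ and $V$, is multiplicative, and restricts to $y\times y$ on $Y\times Y$. It satisfies
$$P(y+y')=P(y)+P(y')+\operatorname{tr}(y\times y'),$$
where $\operatorname{tr}$ is the transfer. Internalizing, we define
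$$\operatorname{St}(y)=\Delta^*P(y)\in H^{2n}(Y\times BC_2;V\otimes V).$$
If $V=\mathbb F$ and $z$ generates $H^1(BC_2)$, then $\operatorname{St}(y)=\sum_i Sq^iy\times z^{n-i}$.

For a local system of sets $\mathcal S$, let $\mathbb F[\mathcal S]$ be the system of vector spaces that it spans. Let $\mathcal S^{(2)}$ be the system of unordered pairs of distinct elements.

**Lemma 1.1.1.** *Let $\mathcal T$ be a local system of sets on $Y\times BC_2$ on which $C_2$ acts freely. The projection to $Y$ and the map sending an orbit to the sum of its elements induce an isomorphism*
$$H^*(Y;\mathbb F[\mathcal T/C_2])\cong H^*(Y\times BC_2;\mathbb F[\mathcal T]).$$
*Under it, the transfer from $H^*(Y;\mathbb F[\mathcal T])$ corresponds to the map induced by $\mathcal T\to\mathcal T/C_2$.*

*Proof.* The module $\mathbb F[\mathcal T]$ is free over $C_2$ and its invariants have the orbit sums as a basis. Thus the Serre spectral sequence of the projection is concentrated in one row. On that row, the transfer is induced by the norm map of the module. ∎

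**Definition 1.1.2.** Let $y\in H^n(Y;\mathbb F[\mathcal S])$. The system $\mathcal S\times\mathcal S$ is the disjoint union of its diagonal and a free $C_2$-set with quotient $\mathcal S^{(2)}$. Define the *norm*
$$N(y)\in H^{2n}(Y;\mathbb F[\mathcal S^{(2)}])$$
to be the class that corresponds under Lemma 1.1.1 to the off-diagonal component of $\operatorname{St}(y)$. The same definition applies to relative classes.

**Lemma 1.1.3.** *The norm has the following properties.*

1. *It is natural in the space and in $\mathcal S$, where a map $f\colon\mathcal S\to\mathcal S'$ sends $\{s,t\}$ to zero if $fs=ft$. In particular, $N(y)=0$ if $y$ comes from a subsystem with one-point fibers.*
2. *$N(y+y')-N(y)-N(y')$ is the image of $y\cup y'$ under the map that sends $(s,t)$ to $\{s,t\}$ for $s\ne t$ and to zero for $s=t$.*
3. *The injection $\{s,t\}\mapsto(s,t)+(t,s)$ carries $N(y)$ to the off-diagonal component of $y\cup y$.*
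4. *Suppose that $\mathcal S$ is a double cover $\tilde Y\to Y$ with involution $t$, so that $y\in H^n(\tilde Y)$ and $N(y)\in H^{2n}(Y)$. Then $N(y)$ is the pullback of $P(y)$ along*
$$(\mathrm{id},t)\colon Y\simeq\tilde Y_{hC_2}\to(\tilde Y\times\tilde Y)_{hC_2}.$$
*In this case $N$ is multiplicative and $N(y+y')=N(y)+N(y')+\operatorname{tr}(y\cup t^*y')$.*

*Proof.* The first three parts follow from the properties of $P$ and Lemma 1.1.1. For the fourth, Shapiro's lemma identifies $\operatorname{St}(y)$ with the restriction of $P(y)$ to $(\tilde Y\times_Y\tilde Y)_{hC_2}$. The off-diagonal part of $\tilde Y\times_Y\tilde Y$ is the graph of $t$. ∎

In the situation of (4), $N$ is the norm of Evens [Ev].

## 1.2. The class $m(X)$

Put $B=X\times X$. Let $S$ be the set $\pi$ with the action $(a,b)s=asb^{-1}$ of $\pi\times\pi$. This is the local system of components of the homotopy fibers of $\Delta$. Its pullback to $X$ is $\pi$ with the conjugation action, which contains the constant subsystem $\{1\}$. We therefore have a class
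$$\delta=\Delta_*([X]\cdot1)\in H_d(B;\mathbb F[S]).$$
Define $x\in H^d(B;\mathbb F[S])$ by $x\cap[B]=\delta$.

Let $\Lambda(\pi)$ be the set of nontrivial elements of $\pi$ modulo conjugation and inversion, and write $[g]$ for the class of $g$. The function $\{s,t\}\mapsto[st^{-1}]$ identifies the set of orbits of $S^{(2)}$ with $\Lambda(\pi)$. Let $\lambda_g\colon\mathbb F[S^{(2)}]\to\mathbb F$ be the characteristic function of the orbit $[g]$.

**Definition 1.2.1.** Define
$$m(X)=N(x)\cap[B]\in H_0(B;\mathbb F[S^{(2)}])=\mathbb F[\Lambda(\pi)].$$
Thus $m(X)$ is a finite sum $\sum m_g[g]$, where $m_g=\langle\lambda_gN(x),[B]\rangle$.

**Proposition 1.2.2.** *If $X$ has a diagonal, then $m(X)=0$.*

*Proof.* Using mapping cylinders, write $B=X\cup_AW$. Duality for the pair $(X,A)$ gives a class $U\in H^d(X,A)$ whose cap product with the fundamental class of the pair is $[X]\in H_d(X)$. Consider
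$$U\cdot1\in H^d(X,A;\mathbb F[S])\cong H^d(B,W;\mathbb F[S]).$$
Since the fundamental classes are compatible, its image in $H^d(B;\mathbb F[S])$ is dual to $\delta$, and so equals $x$. By Lemma 1.1.3(1), $N(U\cdot1)=0$. Hence $N(x)=0$. ∎

If $\rho\colon\pi\to G$ is a quotient homomorphism, we may replace $S$ by $G$ throughout. We obtain classes $x^\rho$ and $m^\rho(X)=\sum m^\rho_g[g]\in\mathbb F[\Lambda(G)]$. Lemma 1.1.3(1) gives the following formula.

**Lemma 1.2.3.** *For $g\ne1$ in $G$, $m^\rho_g$ is the sum of the $m_a$ over those $[a]\in\Lambda(\pi)$ with $[\rho(a)]=[g]$.* ∎

## 1.3. Dihedral covers and the counterexamples

Let $\rho\colon\pi\to G$ be a finite quotient and $Y\to X$ be the associated cover. Let $g\ne1$ be a real element of $G$ of odd order, and let $h$ be the power of $g$ with $h^2=g$. The centralizer $Z(g)$ has index two in
$$Z^*(g)=\{a\in G\mid aga^{-1}=g^{\pm1}\}.$$
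For $s\in G$, write $\Gamma_s=\{(sy,y)\}\subset Y\times Y$. Subgroups of $G$ act diagonally on $Y\times Y$.

**Lemma 1.3.1.** *Let $T$ have odd index in $Z^*(g)$, and put $T_0=T\cap Z(g)$. Let $x_h\in H^d((Y\times Y)/T_0)$ be dual to $\Gamma_h/T_0$. Then*
$$m^\rho_g=\langle N(x_h),[(Y\times Y)/T]\rangle ,$$
*where $N$ is the norm of the double cover $(Y\times Y)/T_0\to(Y\times Y)/T$.*

*Proof.* The pair $\{h,h^{-1}\}$ lies in the orbit $[g]$ of $G^{(2)}$. If $(a,b)$ fixes both of its elements, then $b=h^{-1}ah=hah^{-1}$, so that $a\in Z(g)$ and $b=a$. If $(a,b)$ interchanges them, then $b=hah=h^{-1}ah^{-1}$, so that $a$ inverts $g$ and again $b=a$. The stabilizer of the pair is therefore the diagonal copy of $Z^*(g)$.

Over $(Y\times Y)/T$, the pair defines a subsystem of $G$, namely the double cover in the statement. The pullback of $\Delta$ to $Y\times Y$ is the disjoint union of the graphs $\Gamma_s$, with $\Gamma_s$ labeled by $s$. Hence the component of $x^\rho$ in this subsystem is $x_h$. By Lemma 1.1.3(1) and (2), the component of $N(x^\rho)$ at the pair is $N(x_h)$.

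When $T=Z^*(g)$, the formula is now Shapiro's lemma. Passage to a subgroup of odd index multiplies the right side by an odd number. ∎

**Proposition 1.3.2.** *Let $d$ be odd. Let $G=\langle g,t\rangle$ be dihedral, with $g\neq1$ of odd order and $t$ an involution inverting $g$. Then*
$$m^\rho_g=\sum_{i<d/2}\operatorname{trace}\big(g\mid H^i(Y)\big).$$

*Proof.* Apply Lemma 1.3.1 with $T=\langle t\rangle$. For $y\in H^d(Y\times Y)$, put $q(y)=\langle N(y),[(Y\times Y)/t]\rangle$. Then $m_g^\rho=q(x_h)$, and
$$q(y+y')=q(y)+q(y')+\langle y\cup t^*y',[Y\times Y]\rangle .$$

Let $\alpha\in H^i(Y)$ and $\beta\in H^{d-i}(Y)$. By multiplicativity and naturality, $N(\alpha\times\beta)$ is the product of pullbacks of classes in $H^{2i}(Y/t)$ and $H^{2d-2i}(Y/t)$. Since $d$ is odd, one of these degrees exceeds $d$. Thus $q(\alpha\times\beta)=0$.

Write $x_h=\sum y_i$ with $y_i\in H^i(Y)\otimes H^{d-i}(Y)$. The bilinear term pairs the $i$th summand only with the $(d-i)$th, and $i\ne d-i$. Since $t^*x_h$ is dual to $\Gamma_{h^{-1}}$, we get
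$$q(x_h)=\sum_{i<d/2}\langle y_i\cup t^*x_h,[Y\times Y]\rangle=\sum_{i<d/2}\langle y_i,[\Gamma_{h^{-1}}]\rangle .$$
Let $\{\alpha_j\}$ be a basis of $H^i(Y)$ with Poincaré dual basis $\{\alpha_j^\vee\}$. Then $y_i=\sum_j(h^{-1})^*\alpha_j\times\alpha_j^\vee$. Its value on $\Gamma_{h^{-1}}$ is the trace of $h^{-2}=g^{-1}$ on $H^i(Y)$. This is also the trace of the conjugate element $g$. ∎

*Proof of Theorem A for odd $d$.* Let $V$ be Swan's complex and $M$ be a connected closed $(d-3)$-manifold whose total mod 2 Betti number is odd. We may take $M=\mathbb{RP}^{d-3}$, or $M=\mathbb{CP}^{(d-3)/2}$ if $d\equiv3\bmod4$. Let $X=V\times M$, and let $\rho$ be the projection to $\Sigma_3$, so that $Y=\tilde V\times M$.

An element $g$ of order three acts trivially on $H^*(Y)$. By Proposition 1.3.2 and duality, $m^\rho_g$ is half the total Betti number of $Y$, reduced mod 2. That half is the total Betti number of $M$, so $m^\rho_g=1$. By Lemma 1.2.3, $m(X)\neq0$, and by Proposition 1.2.2, $X$ has no diagonal.

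The complex $V$ is orientable, since a nontrivial deck transformation of $\tilde V$ has Lefschetz number zero and hence degree one. Thus $V\times\mathbb{CP}^{(d-3)/2}$ is orientable. ∎

# Chapter 2. The existence of diagonals

## Introduction

In §2.1 we recall Klein's obstruction and show that, for a finite complex, all of it is carried by $m(X)$. In §2.2 we state the squaring theorem and deduce the rest of Theorem A and Theorem C. In §2.3 we prove Theorem B and work out the case of homotopy space forms. The proof of the squaring theorem is deferred to §2.4, and it uses only Chapter 1.

## 2.1. The fiberwise collapse map and Klein's obstruction

We use the base change functors of [MS], writing $r$ for any map to a point. Choose a $(d-1)$-spherical fibration $A\to X$ that is stably inverse to the Spivak fibration. Its fiberwise suspension is an ex-space $S^\tau$ over $X$ with fiber $S^d$. Let $E$ be a fibrant model of the ex-space $\Delta_!S^\tau$ over $B$. Its total space is the homotopy pushout $X\cup_AB$.

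The Wirthmüller isomorphism $r_*(-)\simeq r_!(-\wedge S^{-\tau})$ is proved for manifolds in [MS, Ch. 16], and it holds for Poincaré complexes by [Kl2]. Apply it to $B$ and to $X$, and use the projection formula in between. This gives
$$r_*\Sigma^\infty_BE\simeq r_!\big(\Delta_!S^\tau\wedge_B S^{-(\tau\times\tau)}\big)\simeq r_!S^{-\tau}\simeq r_*S_X .$$
The unit on the right corresponds to a section $c$ of $Q=\Omega^\infty_B\Sigma^\infty_BE$, called the *collapse map*. It pulls the Thom class back to the Poincaré dual of the diagonal.

A fiber $E_b$ is a Thom space over a homotopy fiber of $\Delta$. It is $(d-1)$-connected, and $H=H_d(E_b;\mathbb Z)$ has a basis $\{e_s\mid s\in S\}$ with $(a,b)e_s=w(a)e_{asb^{-1}}$. The pair $(Q_b,E_b)$ is $(2d-1)$-connected, and Pontryagin products give an isomorphism
$$H\otimes H\big/\big(e\otimes e'-(-1)^de'\otimes e\big)\cong H_{2d}(Q_b,E_b;\mathbb Z)\cong\pi_{2d}(Q_b,E_b).$$

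There is thus a single obstruction $o(c)$ to deforming $c$ into $E$, namely the stable Hopf invariant of $c$. By duality on $B$, it lies in the free abelian group on the conjugacy classes of $\pi$ modulo the relations
$$g=(-1)^dw(g)\,g^{-1}.$$
Here $g$ is represented by $e_g\otimes e_1$. Let $Q_d(\pi)$ be the quotient of this group by the class of $1$, and let $\mu(X)\in Q_d(\pi)$ be the image of $o(c)$.

**Theorem 2.1.1** (Klein [Kl3]). *Let $d\ge4$. Then $X$ has a diagonal if and only if $\mu(X)=0$.*

The group $Q_d(\pi)$ is a direct sum of cyclic groups indexed by $\Lambda(\pi)$. The summand $[g]$ has order two if $g$ is real and $w(g)=(-1)^{d+1}$, and it is infinite cyclic otherwise. The *symmetrization* $g\mapsto g+(-1)^dw(g)g^{-1}$ maps $Q_d(\pi)$ to the free abelian group on the nontrivial conjugacy classes. Its kernel is the sum of the summands of order two.

Part (2) of the next result is due to Klein and Naef [KN]. We include it since one argument gives both parts.

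**Proposition 2.1.2.**

1. *The mod 2 reduction of $\mu(X)$ is $m(X)$.*
2. *The symmetrization of $\mu(X)$ is zero.*

*Proof.* Let $\tilde x\in H^d(Q,B;H)$ be the class that is the identity of $H$ on each fiber. The mod 2 reduction of $c^*\tilde x$ is $x$. Let $\theta$ be either $N(\tilde x\bmod2)$ or the off-diagonal component of $\tilde x\cup\tilde x$, and let $L$ be the coefficient system of $\theta$.

On $(E,B)$, which is equivalent by excision to $(X,A)$, the class $\tilde x$ is the Thom class times $e_1$. Therefore $\theta$ vanishes on $(E,B)$. It lifts to an element of
$$H^{2d}(Q,E;L)=\operatorname{Hom}_{\pi\times\pi}\big(H_{2d}(Q_b,E_b;\mathbb Z),L\big),$$
say $f$. The obstruction $o(c)$ is the pullback along $c$ of the fundamental class of $(Q,E)$. Hence $c^*\theta=f_*o(c)$.

We compute $f$ on a fiber. The value of $\tilde x\cup\tilde x$ on the Pontryagin product of $e_s$ and $e_t$ is $\pm(e_s\otimes e_t+(-1)^de_t\otimes e_s)$. For the first choice of $\theta$, Lemma 1.1.3(3) shows that $f(e_s\otimes e_t)$ is $\{s,t\}$ if $s\ne t$ and zero if $s=t$. This proves (1).

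For the second choice, we find that the symmetrization of $\mu(X)$ is, up to sign, the part of $\langle c^*\tilde x\cup c^*\tilde x,[B]\rangle$ away from the identity class. This is the Kronecker pairing of $c^*\tilde x$ with the integral class of the diagonal.

Let $C$ be the cellular chain complex of $\tilde X$. The class of the diagonal is represented by the duality equivalence $\varphi\colon C^{d-*}\to C$, and $c^*\tilde x$ is represented by a chain map $\psi\colon C\to C^{d-*}$. That the two classes are dual means that $\varphi\psi\varphi^*\simeq\pm\varphi$. Since $\varphi^*\simeq\pm\varphi$, we have $\varphi\psi\simeq\pm\mathrm{id}$. The Kronecker pairing is, up to sign, the Hattori–Stallings trace of $\varphi\psi$. Since $C$ is finite and free, this trace is supported at the identity class. ∎

**Corollary 2.1.3.** *Let $d\ge4$. Then $X$ has a diagonal if and only if $m_g=0$ for all real $g\ne1$ with $w(g)=(-1)^{d+1}$.* ∎

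## 2.2. The squaring theorem and its consequences

The following result places no restriction on $\pi$, $w$, or the parity of $d$.

**Theorem 2.2.1** (The squaring theorem). *For $g\ne1$,*
$$m_g=\sum_{[a^2]=[g]}m_a ,$$
*where the sum runs over those $[a]\in\Lambda(\pi)$ whose square is $[g]$.*

**Corollary 2.2.2.** *If $m_g\ne0$, then $g^{2^k}$ is conjugate to $g$ or $g^{-1}$ for some $k\ge1$. In particular $w(g)=1$, and the order of $g$ is odd or infinite.*

*Proof.* Let $\Sigma\subset\Lambda(\pi)$ be the finite set of classes with nonzero coefficient. By the theorem, every element of $\Sigma$ is the square of an element of $\Sigma$. Since $\Sigma$ is finite, squaring permutes it. Some iterate of this permutation is the identity. ∎

*Proof of Theorem A for even $d$, and of Theorem C.* If $d$ is even, Corollary 2.1.3 only involves elements with $w(g)=-1$. For these, $m_g=0$ by Corollary 2.2.2.

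If $d$ is odd and $X$ has no diagonal, Corollary 2.1.3 gives a real $g\neq 1$ with $m_g\ne0$. Corollary 2.2.2 shows that it is conjugate to some $g^{2^k}$ with $k\ge1$. ∎

**Example 2.2.3.** Let $\pi$ act properly and cocompactly by isometries on a CAT(0) space and have no odd torsion. An element of infinite order has positive translation length, so it is not conjugate to a proper power of itself. Thus every finite Poincaré complex of dimension $d\ge4$ with fundamental group $\pi$ has a diagonal.

The same conclusion holds if $\pi$ is finite with a normal Sylow 2-subgroup. Indeed, the quotient by that subgroup has odd order and so has no nontrivial real elements.

## 2.3. Finite fundamental groups and homotopy space forms

**Theorem 2.3.1.** *Let $d$ be odd and $\pi$ be finite. If $g$ has even order, then $m_g=0$. If $g\ne1$ is real and of odd order, then $m_g=\ell(g)$.*

*Proof.* The first statement is part of Corollary 2.2.2. For the second, choose a Sylow 2-subgroup $T$ of $Z^*(g)$ containing $T_0$, so that $T_0=T\cap Z(g)$. Let $K=\langle g\rangle T$ and $X'=\tilde X/K$.

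Apply Lemma 1.3.1 to the universal covers of $X$ and $X'$, with the same subgroup $T$. The two formulas have the same right side. Therefore $m_g(X)=m_g(X')$.

The subgroup $T_0$ is normal in $K$, and the quotient $\rho\colon K\to K/T_0$ is dihedral of order twice that of $g$. The elements of $K$ that map into the class of $\rho(g)$ are the $g^{\pm1}s$ with $s\in T_0$. These have even order unless $s=1$. By Lemma 1.2.3 and the first statement,
$$m_g(X')=m^\rho_{\rho(g)}(X').$$
The cover associated to $\rho$ is $\tilde X/T_0$, so Proposition 1.3.2 identifies the right side with $\ell(g)$. ∎

Theorem B follows from this result and Corollary 2.1.3, since $w(g)=1$ when $g$ has odd order. Its "only if" part also holds for $d=3$, by Proposition 1.2.2.

**Corollary 2.3.2.** *Suppose that $\tilde X\simeq S^d$, with $d\ge5$ odd. Then $X$ fails to have a diagonal if and only if one of the following holds.*

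1. *$\pi$ contains a dihedral group of order $2p$ for some odd prime $p$.*
2. *$d\equiv3\bmod8$, and $\pi$ has a real element $g\ne1$ of odd order whose centralizer contains the quaternion group $Q_8$.*

*Proof.* The group $\pi$ is finite and has periodic cohomology. Its nontrivial 2-subgroups are therefore cyclic or generalized quaternion [CE, Ch. XII].

Let $g\ne1$ be real and of odd order. The first $k$-invariant of $X$ restricts to a generator of $H^{d+1}(\langle g\rangle;\mathbb Z)$. This generator is fixed by inversion, which acts by $(-1)^{(d+1)/2}$. Hence $d+1=4j$ for some $j$.

The classifying map $\tilde X/T_0\to BT_0$ is an isomorphism on cohomology below degree $d$. Since $g$ centralizes $T_0$, it acts trivially in these degrees. Thus $\ell(g)$ is the sum of the first $2j$ mod 2 Betti numbers of $T_0$. There are three cases.

- If $T_0$ is trivial, the sum is $1$.
- If $T_0$ is cyclic and nontrivial, the sum is $2j$.
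- If $T_0$ is generalized quaternion, the Betti numbers repeat the pattern $1,2,2,1$, and the sum is $3j$.

If $T_0$ is trivial, then $T$ has order two and $\langle g\rangle T$ is dihedral, so (1) holds. Conversely, suppose that an involution $t$ inverts an element $g$ of odd prime order, and choose $T$ to contain $t$. Since $t$ is the only involution in $T$ and $t\notin T_0$, the group $T_0$ is trivial. Finally, the third case with $j$ odd is exactly (2). ∎

**Remark 2.3.3.** Condition (1) is Milnor's obstruction to free actions on spheres [Mi], and condition (2) corresponds to the further obstruction found by Lee [Le]. Thus neither obstruction needs a manifold. Both are already detected by the diagonal.

## 2.4. Proof of the squaring theorem

Let $C_2$ act on $B=X\times X$ by interchanging the factors. We shall extend $x$ over $B_{hC_2}$ and compute $m_g$ by restricting to the fixed set. The diagonal induces a map $\Delta\colon X\times BC_2\to B_{hC_2}$. We first record what can be read off from it.

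**Lemma 2.4.1.** *Let $y\in H^{2d}(B_{hC_2})$, and suppose that $\Delta^*y=\omega\times z^d$ with $\omega\in H^d(X)$. Then $\langle y|_B,[B]\rangle=\langle\omega,[X]\rangle$.*

*Proof.* The cohomology of $B_{hC_2}$ is spanned by transfers and by the classes $z^jP(\alpha)$, where $\alpha$ runs through a homogeneous basis of $H^*(X)$. The map $\Delta^*$ kills transfers. It sends $z^jP(\alpha)$ to $\alpha\times z^{j+|\alpha|}$ plus terms of higher degree in $X$, and these images are linearly independent. Thus the kernel of $\Delta^*$ consists of transfers.

Since $\omega$ has top degree, $\Delta^*P(\omega)=\omega\times z^d$. Hence $y-P(\omega)$ is a transfer. The restriction of a transfer to $B$ vanishes on the invariant class $[B]$, while $\omega\times\omega$ takes the value $\langle\omega,[X]\rangle^2=\langle\omega,[X]\rangle$. ∎

The fundamental group $(\pi\times\pi)\rtimes C_2$ of $B_{hC_2}$ acts on $S$, with $C_2$ acting by inversion. The functionals $\lambda_g$ are invariant under this larger group. Over $X\times BC_2$ we have a decomposition
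$$S=\{1\}\amalg I\amalg J ,$$
where $I$ is the set of involutions and $J=\{a\mid a^2\ne1\}$. The group $C_2$ acts freely on $J$.

**Construction 2.4.2.** Regard $x$ as a class on $X\times X'$, where $X'$ is a second copy of $X$. Form its external square $P(x)$, and internalize it along the diagonal of $X'$ only. The result lies in
$$H^{2d}\big(B_{hC_2}\times X';\mathbb F[S\times S]\big).$$
Apply the map of coefficients $(s,t)\mapsto st^{-1}$. It is equivariant, it carries the interchange to inversion, and $\pi_1X'$ acts trivially on its target. We may therefore take the slant product with $[X']$. This defines
$$\hat x\in H^d(B_{hC_2};\mathbb F[S]).$$

**Lemma 2.4.3.** *The class $\hat x$ restricts to $x$ on $B$. In the decomposition $\Delta^*\hat x=x_1+x_I+x_J$, we have $x_I=0$. The class $\bar x_J\in H^d(X;\mathbb F[J/C_2])$ that corresponds to $x_J$ under Lemma 1.1.1 satisfies*
$$\bar x_J\cap[X]=\sum_{[a],\ a^2\ne1}m_a[a].$$

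*Proof.* On $X\times X\times X'$, let $x_{13}$ and $x_{23}$ be the two pullbacks of $x$, and let $p$ be the projection to $B$. Suppressing the map of coefficients, we have
$$\hat x|_B\cap[B]=p_*\big((x_{13}\cup x_{23})\cap[X\times X\times X']\big).$$
By the definition of $x$, the cap product of $x_{23}$ with the fundamental class is $j_*([B]\cdot1)$, where $j(y_1,y_2)=(y_1,y_2,y_2)$. Now $j^*x_{13}=x$, $pj=\mathrm{id}$, and $(s,1)\mapsto s$. The displayed class is therefore $x\cap[B]$, and duality gives $\hat x|_B=x$.

Pulling back along $\Delta$ completes the internalization. Thus $\Delta^*\hat x$ is obtained from $\operatorname{St}(x)$ by applying $(s,t)\mapsto st^{-1}$ and the slant product with $[X']$. The diagonal component of $\operatorname{St}(x)$ contributes only to $x_1$. By Definition 1.1.2, the off-diagonal component contributes the image of $N(x)$ under
$$\{s,t\}\mapsto st^{-1}+ts^{-1},$$
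followed by the slant product. This sum is zero if $st^{-1}$ is an involution, and it is the orbit sum of $st^{-1}\in J$ otherwise. The remaining two claims follow. ∎

**Warning 2.4.4.** Two groups of order two are now in play. One interchanges the factors of $B$ and has become part of the base space. The other is internal to the operation $N$, which we are about to apply over that base space. The class $z$ refers to the first.

The subset of $J^{(2)}$ fixed by inversion consists of the pairs $\{a,a^{-1}\}$. We identify it with $J/C_2$. The action on its complement is free.

**Lemma 2.4.5.** *$N(x_J)=\bar x_J\times z^d$ in $H^{2d}(X\times BC_2;\mathbb F[J^{(2)}])$.*

*Proof.* By Lemma 1.1.1, the free part of $J^{(2)}$ supports no cohomology above degree $d$. We need only compare components in $J/C_2$.

Since $X$ has dimension $d$, the class $\bar x_J$ lifts to the cohomology of $X$ relative to its $(d-1)$-skeleton. By naturality, it suffices to prove the relative form of the identity on each $d$-cell $(D,\partial D)$, over which $J$ is a constant $C_2$-set. By Lemma 1.1.3(2), the component of the norm at $\{a,a^{-1}\}$ depends only on the component of the class in that orbit.

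We may therefore assume that the system of sets is the double cover $D\times EC_2\to D\times BC_2$ and that our class is the generator $\omega$ of $H^d(D,\partial D)$. In Lemma 1.1.3(4), the map $(\mathrm{id},t)$ now projects to the diagonal $D\times BC_2\to(D\times D)_{hC_2}$. Hence $N(\omega)=\operatorname{St}(\omega)=\omega\times z^d$. ∎

*Proof of Theorem 2.2.1.* Put
$$y=\lambda_gN(\hat x)\in H^{2d}(B_{hC_2}).$$
Since $\hat x|_B=x$, we have $\langle y|_B,[B]\rangle=m_g$. By Lemma 2.4.3 and Lemma 1.1.3(2),
$$\Delta^*N(\hat x)=N(x_1)+x_1\cup x_J+N(x_J).$$
The first term vanishes by Lemma 1.1.3(1). The second lies in $H^{2d}(X\times BC_2;\mathbb F[J])$, which is zero by Lemma 1.1.1. By Lemma 2.4.5,
$$\Delta^*y=\lambda_g\bar x_J\times z^d .$$
Lemma 2.4.1 now gives $m_g=\langle\lambda_g\bar x_J,[X]\rangle$. The value of $\lambda_g$ on the pair $\{a,a^{-1}\}$ is $1$ exactly when $[a^2]=[g]$. The last formula of Lemma 2.4.3 therefore yields
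$$m_g=\sum_{[a^2]=[g]}m_a . \qquad ∎$$

## Bibliography

[AK] M. Aouina and J. R. Klein, On the homotopy invariance of configuration spaces, *Algebr. Geom. Topol.* 4 (2004), 813–827.

[Ba] H. Bass, Euler characteristics and characters of discrete groups, *Invent. Math.* 35 (1976), 155–196.

[BL] W. Browder and G. R. Livesay, Fixed point free involutions on homotopy spheres, *Bull. Amer. Math. Soc.* 73 (1967), 242–245.

[CE] H. Cartan and S. Eilenberg, *Homological Algebra*, Princeton University Press, 1956.

[Ev] L. Evens, A generalization of the transfer map in the cohomology of groups, *Trans. Amer. Math. Soc.* 108 (1963), 54–65.

[HM] I. Hambleton and R. J. Milgram, Poincaré transversality for double covers, *Canad. J. Math.* 30 (1978), 1319–1330.

[Kl1] J. R. Klein, Poincaré duality embeddings and fiberwise homotopy theory, *Topology* 38 (1999), 597–620.

[Kl2] J. R. Klein, The dualizing spectrum of a topological group, *Math. Ann.* 319 (2001), 421–456.

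[Kl3] J. R. Klein, Poincaré complex diagonals, *J. Topol.* 1 (2008), 159–177.

[KN] J. R. Klein and F. Naef, *Poincaré complex diagonals and the Bass trace conjecture*, arXiv preprint.

[Le] R. Lee, Semicharacteristic classes, *Topology* 12 (1973), 183–199.

[MS] J. P. May and J. Sigurdsson, *Parametrized Homotopy Theory*, arXiv version of November 2004.

[Mi] J. Milnor, Groups which act on $S^n$ without fixed points, *Amer. J. Math.* 79 (1957), 623–630.

[SE] N. E. Steenrod and D. B. A. Epstein, *Cohomology Operations*, Ann. of Math. Studies 50, Princeton University Press, 1962.

[St] R. E. Stong, Semi-characteristics and free group actions, *Compositio Math.* 29 (1974), 223–248.

[Sw] R. G. Swan, Periodic resolutions for finite groups, *Ann. of Math.* 72 (1960), 267–291.

[Wa] C. T. C. Wall, Poincaré complexes: I, *Ann. of Math.* 86 (1967), 213–245.
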